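# Lipschitz spectral edges under nonlinear deformations of phase space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the spectral edges and gap edges of the Weyl operator with symbol $a(z+\delta F(z))$ move by $O(|\delta|)$. Here $a\in S^0_{0,0}$ is real and $F$ is any vector field on phase space with bounded derivatives. No slow variation or decay is needed. For deformations that are only symplectic up to an error $\delta$, we prove the bound $\delta\sqrt{\log(1/\delta)}$ and show that it is optimal up to a factor $\sqrt{\log\log(1/\delta)}$. The same two bounds hold for generalized Harper operators. This improves a theorem of Nenciu and disproves his conjecture that the edges are Lipschitz.

## 1. Known and new results

Identify $z=(x,\xi)\in\mathbb R^{2d}$ with $x+i\xi\in\mathbb C^d$, and put $\sigma(z,w)=\operatorname{Im}\langle z,w\rangle$. Inner products are antilinear in the first variable, and $\langle x\rangle=(1+|x|^2)^{1/2}$. The class $S^0_{0,0}$ consists of the smooth functions on $\mathbb R^{2d}$ that are bounded with all their derivatives, and $\operatorname{Op}$ is Weyl quantization. For bounded self-adjoint $X,Y$, let $E_+(X)$ and $E_-(X)$ be the top and bottom of the spectrum, and let $d_H(X,Y)$ be the Hausdorff distance between the spectra.

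### Previous results

To my knowledge, the best previous results are the following.

* Gröchenig, Romero and Speckbacher [8], extending Bellissard [2], proved Lipschitz continuity of the edges under dilations of the symbol. They allow rougher symbols than we do.
* Cornean and Purice [5] treated the slowly varying perturbation $a(x+F(\delta x),\xi)$. They proved that $d_H=O(|\delta|^{1/2})$, which is sharp, and that the edges move by $O(|\delta|)$.
* In the sequel [6] they treated $a(x+\delta F(x),\xi)$ and again obtained $d_H=O(|\delta|^{1/2})$. For $E_\pm$ they obtained $O(|\delta|^{(1+\mu)/(2+\mu)})$, under the extra assumption $|D^2F(x)|\le C\langle x\rangle^{-1-\mu}$ with $\mu>0$.
* For Harper-type operators in a bounded magnetic field of size $\delta$, Nenciu [9] proved that the edges move by $O(\delta\log(1/\delta))$. See [4] for integral operators. In the discussion after his Theorem 2, Nenciu conjectured that the logarithm can be removed.

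### New results

One quantity controls all these spectral distances. Write $d_X(t)=\operatorname{dist}(t,\operatorname{sp}X)$ and
$$\Delta(X,Y)=\sup_{t\in\mathbb R}\frac{|d_X(t)^2-d_Y(t)^2|}{1+|t|}.$$
The use of quadratic functions to detect gap edges follows Beckus and Bellissard [1].

**Lemma 1.** Let $\|X\|,\|Y\|\le M$ and $\Delta=\Delta(X,Y)$. Then
$$|E_\pm(X)-E_\pm(Y)|\le\Delta/2,\qquad d_H(X,Y)^2\le(1+M)\Delta .$$
If $(\lambda,\mu)$ is a spectral gap of $X$ of width $g$, and $r:=4(1+M)\Delta/g<g/4$, then $Y$ has a gap whose endpoints are within $r$ of $\lambda$ and $\mu$.

*Proof.* For the first inequality let $t\to\pm\infty$. For the second take $t$ in either spectrum. On the closed middle half of the gap we have $d_X\ge g/4$, hence $|d_X-d_Y|\le r$. At the midpoint, this shows that $\operatorname{sp}Y$ misses $(\lambda+r,\mu-r)$. At $\lambda+g/4$ and $\mu-g/4$, it then shows that $\operatorname{sp}Y$ meets $[\lambda-r,\lambda+r]$ and $[\mu-r,\mu+r]$. ∎

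A *deformation* is a smooth map $\Phi:\mathbb R^{2d}\to\mathbb R^{2d}$ whose derivatives of order at least one are bounded. For real $a\in S^0_{0,0}$ put
$$K=\operatorname{Op}(a),\qquad K_\Phi=\operatorname{Op}(a\circ\Phi).$$
The integer $\nu\ge2$ below depends only on $d$ and is fixed in Section 3.

**Theorem A.** Let $0<\delta\le1$, and let $\Phi$ be a deformation with $\|D^k(\Phi-\mathrm{id})\|_\infty\le\delta$ for $1\le k\le\nu$. Then
$$\Delta(K,K_\Phi)\le C\delta,$$
where $C$ depends only on $a$ and $d$.

Together with Lemma 1 this gives the following.

**Corollary.** Let $F:\mathbb R^{2d}\to\mathbb R^{2d}$ be smooth with bounded derivatives of every positive order, and let $K_\delta$ have Weyl symbol $a(z+\delta F(z))$. There is $C=C(a,F)$ such that, for $|\delta|\le1$,
$$|E_\pm(K_\delta)-E_\pm(K_0)|\le C|\delta|,\qquad d_H(K_\delta,K_0)\le C|\delta|^{1/2}.$$
Each gap of $K_0$ of width $g$ persists for $|\delta|\le g^2/C$, and its edges move by at most $C|\delta|/g$. The same holds for the symbol $a(z+F(\delta z))$.

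This contains the upper bounds of [5] and [6]. It raises the edge exponent of [6] to $1$, removes the decay assumption, covers inner gaps, and allows position and momentum to be deformed together.

The exponent $1$ is optimal. For $a=e^{-|z|^2}$ and $F(x,\xi)=(x,0)$, a symplectic scaling and Mehler's formula give $E_+(K_\delta)=(2+\delta)^{-d}$ for small $\delta$.

Since linear symplectic maps preserve the spectrum, one may ask whether "close to the identity" can be weakened to "almost symplectic":
$$\|D\Phi\|_\infty\le\Lambda,\qquad\|\Phi^*\sigma-\sigma\|_\infty\le\delta,\qquad\|D^k\Phi\|_\infty\le\delta\quad(2\le k\le\nu).\tag{H}$$
The next two theorems answer this question and its magnetic analogue. For the latter, let $T$ be an operator on $L^2(\mathbb R^m)$ or $\ell^2(\mathbb Z^m)$ with a Hermitian kernel satisfying
$$\sup_x\int|T(x,y)|\langle x-y\rangle^2\,dy\le M.\tag{1}$$
On $\mathbb Z^m$ the integral is a sum. For a real antisymmetric function $\theta$, let $T_\theta$ have kernel $e^{i\theta(x,y)}T(x,y)$. For a smooth real 1-form $A$, put $\theta_A(x,y)=\int_{[x,y]}A$.

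**Theorem B.** Let $0<\delta\le1/2$. The estimates
$$\Delta(X,Y)\le C\delta\sqrt{\log(1/\delta)},\qquad d_H(X,Y)\le C\sqrt\delta$$
hold in both of the following cases.

1. $(X,Y)=(K,K_\Phi)$, where $\Phi$ satisfies (H). Here $C=C(a,d,\Lambda)$.
2. $(X,Y)=(T,T_{\theta_A})$, where (1) holds and $\|dA\|_\infty\le\delta$. Here $C=C(m,M)$.

**Theorem C.** Put $\Omega(\delta)=\delta\sqrt{\log(1/\delta)/\log\log(1/\delta)}$. There is $c>0$ such that the following hold.

1. There is a real $a\in S^0_{0,0}(\mathbb R^4)$ with $K\ge0$ such that, for every small $\delta>0$, some deformation satisfying (H) with $\Lambda=2$ has $E_-(K_\Phi)\le-c\,\Omega(\delta)$.
2. There are a bounded nearest-neighbour operator $H\ge0$ on $\ell^2(\mathbb Z^2)$ and a 1-form $A$ on $\mathbb R^2$, with $dA$ and all its derivatives bounded, such that $E_-(H_{\delta\theta_A})\le-c\,\Omega(\delta)$ for all small $\delta=2^{-j}$.

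Theorem C(2) disproves Nenciu's conjecture. I do not know how to close the $\sqrt{\log\log}$ gap between Theorems B and C.

## 2. Comparing operators that differ by a phase

The next lemma is an abstract version of the tensor product argument of Bellissard [2]; see also [8].

**Lemma 2.** Assume (1). Let $x\mapsto e_x$ be a continuous family of unit vectors in a separable Hilbert space $\mathcal K$, and put
$$r(x,y)=1-e^{-i\theta(x,y)}\langle e_x,e_y\rangle .$$

(a) If $\operatorname{Re}r(x,y)\le\eta\langle x-y\rangle^2$, then $d_H(T,T_\theta)\le M\sqrt{2\eta}$.

(b) If $|r(x,y)|\le\eta\langle x-y\rangle^2$, then $\Delta(T,T_\theta)\le4M(1+M)\eta$.

*Proof.* Define an isometry $V:L^2\to L^2\otimes\mathcal K$ by $(Vf)(x)=f(x)e_x$. Put $\hat T=T\otimes1$ and $R=\hat TV-VT_\theta$. The operator $R$ has the $\mathcal K$-valued kernel $T(x,y)(e_y-e^{i\theta(x,y)}e_x)$, and
$$\|e_y-e^{i\theta(x,y)}e_x\|^2=2\operatorname{Re}r(x,y).$$
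Schur's test gives $\|R\|\le M\sqrt{2\eta}$. Since
$$(\hat T-t)Vf=V(T_\theta-t)f+Rf,$$
we get $d_T(t)\le d_{T_\theta}(t)+M\sqrt{2\eta}$.

In case (b), $V^*R$ has kernel $T(x,y)(\langle e_x,e_y\rangle-e^{i\theta(x,y)})$, so $\|V^*R\|\le M\eta$. For a unit vector $f$,
$$d_T(t)^2\le\|(T_\theta-t)f\|^2+2\operatorname{Re}\langle(T_\theta-t)f,V^*Rf\rangle+\|Rf\|^2 .$$
Therefore $d_T(t)^2\le d_{T_\theta}(t)^2+2(M+|t|)M\eta+2M^2\eta$.

For the reverse inequalities, apply the same argument to $T_\theta$, the phase $-\theta$ and the conjugate vectors $\bar e_x$. ∎

## 3. A deformation acts as a phase

We use four standard facts about the Weyl calculus; see [7] and [11, Chapter 4]. Let
$$\rho(x,\xi)f(t)=e^{i\xi\cdot(t-x/2)}f(t-x),\qquad\varphi(t)=\pi^{-d/4}e^{-|t|^2/2},\qquad\varphi_z=\rho(z)\varphi .$$

**(W1)** We have $\rho(z)^*\operatorname{Op}(b)\rho(z)=\operatorname{Op}(b(z+\cdot))$ and $\rho(z)^*\rho(w)=e^{i\sigma(z,w)/2}\rho(w-z)$. Also
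$$\langle\varphi_z,\varphi_w\rangle=e^{i\sigma(z,w)/2-|z-w|^2/4}.\tag{2}$$
The map $(Wf)(z)=(2\pi)^{-d/2}\langle\varphi_z,f\rangle$ is an isometry from $L^2(\mathbb R^d)$ into $L^2(\mathbb R^{2d})$.

**(W2)** For each symplectic matrix $S$ there is a unitary $\mu_S$ with
$$\mu_S^*\operatorname{Op}(b)\mu_S=\operatorname{Op}(b\circ S),\qquad\mu_S^*\rho(h)\mu_S=\rho(S^{-1}h).$$
Fix its phase so that the Gaussian $\psi_S=\mu_S\varphi$ is positive at $0$. Then $S\mapsto\psi_S$ is smooth into the Schwartz space $\mathscr S$. For $S$ in a compact set, the $\mu_S^*$ are equicontinuous on $\mathscr S$. The projection onto $\psi_S$ has Weyl symbol $(2\pi)^dG_S$, where $G_S(y)=\pi^{-d}e^{-|S^{-1}y|^2}$.

**(W3)** (Calderón–Vaillancourt.) For large enough $\nu=\nu(d)$, we have $\|\operatorname{Op}(b)\|\le C\max_{|\alpha|\le\nu}\|\partial^\alpha b\|_\infty$.

**(W4)** Put $k[b,\psi](h)=\langle\varphi,\operatorname{Op}(b)\rho(h)\psi\rangle$. For large enough $\nu=\nu(d)$ there is a continuous seminorm $p$ on $\mathscr S$ such that
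$$|k[b,\psi](h)|+|\nabla k[b,\psi](h)|\le\langle h\rangle^{-2d-4}\,p(\psi)\max_{|\alpha|\le\nu}\|\langle\cdot\rangle^{-2}\partial^\alpha b\|_\infty .$$
Indeed, $b\mapsto\operatorname{Op}(\bar b)\varphi$ is continuous from the symbol class with weight $\langle\cdot\rangle^2$ into $\mathscr S$. The map $(f,\psi)\mapsto\langle f,\rho(\cdot)\psi\rangle$ is continuous from $\mathscr S\times\mathscr S$ into $\mathscr S(\mathbb R^{2d})$.

Fix $\nu\ge2$ so that (W3) and (W4) hold, and define
$$\theta_\Phi(z,w)=\tfrac12\big[\sigma(\Phi(z),\Phi(w))-\sigma(z,w)\big].$$

**Proposition 3.** Assume (H) with $\delta\le\delta_0(d,\Lambda)$. Then the kernel of $T=WK_\Phi W^*$ satisfies $|T(z,w)|\le C\langle z-w\rangle^{-2d-4}$, and there is an isometry $U$ with
$$\|UKU^*-T_{\theta_\Phi}\|\le C\delta .$$
Here $C=C(a,d,\Lambda)$.

*Proof.* **Step 1: a nearby symplectic matrix.** Let $L=D\Phi(z)$, and let $L^\sharp$ be its adjoint with respect to $\sigma$. By (H), $\|L^\sharp L-I\|\le\delta$. In particular $L^{-1}$ is uniformly bounded, so $\Phi$ is a bi-Lipschitz diffeomorphism by Hadamard's global inverse function theorem.

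Define $S(z)=L(L^\sharp L)^{-1/2}$ by the binomial series. The factor $(L^\sharp L)^{-1/2}$ is fixed by $\sharp$, so $S^\sharp S=I$. Thus $S(z)$ stays in a compact set of symplectic matrices, and
$$|S(z)-D\Phi(z)|\le C\delta,\qquad|DS(z)|\le C\delta,\qquad\det D\Phi=1+O(\delta).$$

**Step 2: deformed wave packets.** Put $f_z=\rho(\Phi(z))\psi_{S(z)}$ and $(W'u)(z)=(2\pi)^{-d/2}\langle f_z,u\rangle$. By (W1) and (W2), for $u\in\mathscr S$,
$$\|W'u\|^2=\langle u,\operatorname{Op}(s)u\rangle,\qquad s(y)=\int G_{S(z)}(y-\Phi(z))\,dz .$$
To estimate $\partial^\alpha s(y)$, differentiate under the integral and then substitute $v=y-\Phi(z)$. The Jacobian is $1+O(\delta)$, and $S(z)=S_0+O(\delta|v|)$ with $S_0=S(\Phi^{-1}(y))$. By Gaussian decay,
$$\partial^\alpha s(y)=\int\partial^\alpha G_{S_0}(v)\,dv+O(\delta).$$
The last integral is $1$ if $\alpha=0$, and $0$ otherwise. By (W3), $W'$ is bounded and $\|W'^*W'-1\|\le C\delta$. For small $\delta$, the operator $U=W'(W'^*W')^{-1/2}$ is therefore an isometry with $\|U-W'\|\le C\delta$.

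**Step 3: comparison of kernels.** Fix $z,w$ and put
$$b(y)=a(\Phi(z+y)),\qquad b'(y)=a(\Phi(z)+S(z)y),$$
$$h=w-z,\qquad h'=S(z)^{-1}(\Phi(w)-\Phi(z)),\qquad\psi'=\mu_{S(z)}^*\psi_{S(w)} .$$
By (W1) and (W2),
$$\langle\varphi_z,K_\Phi\varphi_w\rangle=e^{i\sigma(z,w)/2}\,k[b,\varphi](h),\qquad\langle f_z,Kf_w\rangle=e^{i\sigma(\Phi(z),\Phi(w))/2}\,k[b',\psi'](h').$$
The first identity and (W4) give the bound on $T(z,w)$.

The function $q(y)=\Phi(z+y)-\Phi(z)-S(z)y$ and its derivatives up to order $\nu$ are $O(\delta\langle y\rangle^2)$. The same holds for
$$b(y)-b'(y)=q(y)\cdot\int_0^1\nabla a\big(\Phi(z)+S(z)y+tq(y)\big)\,dt,$$
because the integral has uniformly bounded derivatives up to order $\nu$. Moreover, $p(\psi')\le C$ and $p(\psi'-\varphi)\le C\delta|h|$. Thus (W4) gives
$$|k[b',\psi'](h)-k[b,\varphi](h)|\le C\delta\langle h\rangle^{-2d-3}.$$

Next, $|h'-h|\le C\delta\langle h\rangle^2$ and $|h'|\ge|h|/C$. It follows that
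$$|k[b',\psi'](h')-k[b',\psi'](h)|\le C\delta\langle h\rangle^{-2d-2}.$$
To see this, use the mean value theorem if $\delta\langle h\rangle^2\le1$, and otherwise bound the two terms separately by (W4).

Schur's test now gives $\|W'KW'^*-T_{\theta_\Phi}\|\le C\delta$. ∎

Conjugation by an isometry may add the point $0$ to the spectrum. To deal with this, use (W3) to choose $M=M(a,d,\Lambda)$ bounding $\|K\|$ and $\|K_\Phi\|$. Let $T^\pm$ be the operators given by Proposition 3 for the symbols $a\pm M$. If $\|X\|\le M$ and $\pm t\ge0$, then adding the point $\mp M$ to $\operatorname{sp}X$ does not change $d_X(t)$. Also $d_H(X,Y)=\sup_t|d_X(t)-d_Y(t)|\le\|X-Y\|$. Consequently
$$\begin{aligned}\Delta(K,K_\Phi)&\le C\delta+C\max_\pm\Delta(T^\pm,T^\pm_{\theta_\Phi}),\\ d_H(K,K_\Phi)&\le C\delta+\max_\pm d_H(T^\pm,T^\pm_{\theta_\Phi}).\end{aligned}\tag{3}$$

## 4. Proof of Theorem A

The hypothesis implies (H) with $\Lambda=2$ and $3\delta$ in place of $\delta$. Since $\|K_\Phi\|\le C$, we may assume that $\delta$ is small. The key point is that $\theta_\Phi$ is exactly the phase of a Gram kernel of slowly varying vectors.

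Put $G(z)=\Phi(z)-z$, $P(z)=(\Phi(z)+z)/2$ and
$$u_\pm=\sqrt\delta\,P\pm\frac{G}{2\sqrt\delta}.$$
Both maps $u_\pm$ are $2\sqrt\delta$-Lipschitz. By bilinearity,
$$\begin{aligned}2\theta_\Phi(z,w)&=\sigma(P(z),G(w))+\sigma(G(z),P(w))\\&=\sigma(u_+(z),u_+(w))-\sigma(u_-(z),u_-(w)).\end{aligned}$$
Take $e_z=\varphi_{u_+(z)}\otimes\overline{\varphi_{u_-(z)}}$. By (2),
$$\langle e_z,e_w\rangle=e^{i\theta_\Phi(z,w)}\exp\Big(-\tfrac14\sum_\pm|u_\pm(z)-u_\pm(w)|^2\Big).$$
Hence $|1-e^{-i\theta_\Phi(z,w)}\langle e_z,e_w\rangle|\le2\delta|z-w|^2$. Lemma 2(b) and (3) give $\Delta(K,K_\Phi)\le C\delta$. ∎

## 5. Proof of Theorem B

We identify real 1-forms on $\mathbb R^m$ with vector fields, and write $\alpha\equiv\beta$ when $\alpha-\beta$ is exact. Norms of functions and forms are supremum norms.

For $u:\mathbb R^m\to\mathbb C^n$ put $\lambda_u=\frac12\sigma(u,du)$. Direct computation gives
$$\lambda_{u+v}=\lambda_u+\sigma(v,du)+\lambda_v+\tfrac12\,d\big(\sigma(u,v)\big).\tag{4}$$
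With $c(t)=u(x+t(y-x))$ we also have
$$\int_{[x,y]}\lambda_u=\tfrac12\sigma(u(x),u(y))+\tfrac12\int_0^1\sigma\big(c(t)-c(0),\dot c(t)\big)\,dt.\tag{5}$$

**Lemma 4.** There is $c_m\in(0,1]$ with the following property. Let $N\ge1$ be an integer and $0<\varepsilon\le c_m/\sqrt N$. Let $A$ be a smooth compactly supported 1-form with $\|A\|\le\varepsilon4^N$ and $\|dA\|\le\varepsilon$. Then $A\equiv\lambda_u+\beta$ for a smooth map $u:\mathbb R^m\to\mathbb C^m$ and a smooth 1-form $\beta$ with $\|Du\|\le2$ and $\|\beta\|\le1$.

We build $u$ one scale at a time, in the spirit of Nash's embedding iteration. Each correction is almost normal to the image of $u$, so it changes the induced metric by only $O(\varepsilon^2)$. This is the source of the square root.

*Proof.* All constants depend only on $m$. Put $r_k=4^{N-k}$. Say that a bounded function has *band* $s$ if its Fourier transform is supported in the closed ball of radius $s$. Bands add under multiplication, and Bernstein's inequality gives $\|Df\|\le Cs\|f\|$.

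**Step 1: decomposition of $A$.** Fix a real Schwartz function $\zeta$ of band $1$ and integral $1$. Put $\Pi_kA(x)=\int\zeta(y)A(x+r_ky)\,dy$. Cartan's formula gives
$$A-\Pi_kA\equiv\beta_k:=-\int\zeta(y)\int_0^1(\iota_{r_ky}\,dA)(\cdot+tr_ky)\,dt\,dy,$$
and $\|\beta_k\|\le C\varepsilon r_k$. Set $\gamma_0=\Pi_0A$. For $1\le k\le N$ set
$$\gamma_k=\Pi_k\beta_{k-1}-\Pi_{k-1}\beta_k\equiv\Pi_kA-\Pi_{k-1}A .$$
Each $\gamma_k$ has band $1/r_k$, and $\|\gamma_k\|\le C_0\varepsilon r_k$.

**Step 2: the iteration.** Start with $u_0(x)=x$ and $\tau_0=0$. Write $P_k=Du_k$ and $P_k^*P_k=g_k+i\omega_k$, with $g_k$ and $\omega_k$ real matrices. Then $|P_k\xi|^2=\xi\cdot g_k\xi$ for real $\xi$, and $\omega_k$ is the matrix of $d\lambda_{u_k}$. For $0\le k\le N$ define
$$\alpha_k=\gamma_k+\tau_k,\qquad v_k=-iP_k\alpha_k,$$
$$u_{k+1}=u_k+v_k,\qquad\tau_{k+1}=(I-g_k)\alpha_k-\lambda_{v_k}.$$
By induction, $P_k$, $\tau_k$ and $\alpha_k$ have band $1/r_k$, and $v_k$ has band $2/r_k$.

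We have $\sigma(v_k,du_k)=g_k\alpha_k$ and $\lambda_{u_0}=0$. So (4) gives, inductively,
$$\lambda_{u_{k+1}}+\tau_{k+1}\equiv\lambda_{u_k}+\tau_k+\gamma_k\equiv\Pi_kA.\tag{6}$$

**Step 3: estimates.** We claim that for $0\le k\le N+1$,
$$\|\tau_k\|\le C_0\varepsilon r_k,\qquad\|g_k-I\|\le1/16.\tag{7}$$
This is clear for $k=0$. Suppose it holds up to some $k\le N$. For all $j\le k$ we then have $\|\alpha_j\|\le2C_0\varepsilon r_j$ and $\|v_j\|\le4C_0\varepsilon r_j$. By Bernstein's inequality,
$$\|D\alpha_j\|+\|D\tau_j\|+\|Dv_j\|\le C\varepsilon,\qquad\|DP_j\|\le\sum_{l<j}\|D^2v_l\|\le C\varepsilon/r_j .$$
We have $\omega_0=0$, and applying $d$ to (6) gives $\|\omega_j\|\le C\varepsilon$ for $1\le j\le k$.

For small $c_m$ we obtain
$$\|\tau_{k+1}\|\le\tfrac18C_0\varepsilon r_k+C\varepsilon^2r_k\le C_0\varepsilon r_{k+1}.$$
Furthermore, $P_{j+1}=P_j(I-iD\alpha_j)+O(\varepsilon^2)$. Taking the real part of $P_{j+1}^*P_{j+1}$ gives
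$$g_{j+1}=g_j+\omega_jD\alpha_j-(D\alpha_j)^T\omega_j+O(\varepsilon^2)=g_j+O(\varepsilon^2).$$
Hence $\|g_{k+1}-I\|\le C(N+1)\varepsilon^2\le1/16$ for small $c_m$. This proves (7).

Take $u=u_{N+1}$ and $\beta=\tau_{N+1}+\beta_N$. Then $A\equiv\lambda_u+\beta$ by (6). By (7), $\|Du\|\le2$ and $\|\beta\|\le C\varepsilon\le1$. ∎

### Proof of Theorem B(2)

We localize and change gauge on each piece, as in [9]. Let $L=\delta^{-1/2}$. Choose $0\le\chi\in C_c^\infty$ with $\sum_{j\in\mathbb Z^m}\chi(\cdot-j)^2=1$, and put $\chi_j(x)=\chi(x/L-j)$. Then
$$0\le1-\sum_j\chi_j(x)\chi_j(y)=\tfrac12\sum_j(\chi_j(x)-\chi_j(y))^2\le C\delta|x-y|^2.\tag{8}$$

Let $B_j\supset\operatorname{supp}\chi_j$ be a ball with centre $Lj$ and radius $CL$. The radial-gauge potential of $dA$ centred at $Lj$ is bounded by $\delta|x-Lj|$. Cut it off outside $B_j$ on the length scale $L$. This gives a compactly supported form $A_j$ with
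$$\|A_j\|\le C_1\delta L,\qquad\|dA_j\|\le C_1\delta,\qquad A=A_j+df_j\ \text{ on }B_j,$$
where $C_1\ge1$.

For $x,y\in B_j$ we have $|\theta_A(x,y)-f_j(y)+f_j(x)|\le C\sqrt\delta\,|x-y|$. By (8) and $1-\cos t\le t^2/2$, the vectors $(\chi_j(x)e^{if_j(x)})_j\in\ell^2$ satisfy Lemma 2(a) with $\eta=C\delta$. This proves the bound on $d_H$.

Now let $N$ be the least positive integer with $4^N\ge L$. Put $\varepsilon=c_m/\sqrt N$ and $\kappa=C_1\delta/\varepsilon$, so that
$$\delta\le\kappa\le C\delta\sqrt{\log(1/\delta)}.$$
Lemma 4 applied to $A_j/\kappa$ gives $A=\kappa(\lambda_{u_j}+\beta_j)+d\tilde f_j$ on $B_j$, with $\|Du_j\|\le2$ and $\|\beta_j\|\le1$. By (5), for $x,y\in B_j$,
$$\theta_A(x,y)=\tfrac\kappa2\sigma(u_j(x),u_j(y))+\tilde f_j(y)-\tilde f_j(x)+O(\kappa\langle x-y\rangle^2).$$
By (2) and (8), the unit vectors
$$e_x=\big(\chi_j(x)\,e^{i\tilde f_j(x)}\,\varphi_{\sqrt\kappa\,u_j(x)}\big)_j\in\ell^2(\mathbb Z^m;L^2(\mathbb R^m))$$
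satisfy Lemma 2(b) with $\eta=C\kappa$. ∎

### Proof of Theorem B(1)

We may assume that $\delta$ is small. Put $A=\lambda_\Phi-\lambda_{\mathrm{id}}$, so that $dA=\Phi^*\sigma-\sigma$. For $c(t)=\Phi(z+t(w-z))$, (H) gives $c(t)-c(0)=t\dot c(t)+O(\delta|z-w|^2)$. By (5),
$$\theta_A(z,w)=\theta_\Phi(z,w)+O(\delta|z-w|^3).$$
The kernel decay in Proposition 3 then gives $\|T^\pm_{\theta_A}-T^\pm_{\theta_\Phi}\|\le C\delta$. Now combine (3) with Theorem B(2). ∎

**Remark.** Nenciu allows any real antisymmetric $\theta$ on the lattice for which $\Theta(o,p,q)=\theta(o,p)+\theta(p,q)+\theta(q,o)$ is bounded by $\delta$ times the area of the triangle $opq$. Theorem B(2) covers these phases too.

Take a smooth partition of unity $\pi_p=\pi_0(\cdot-p)$, with $\pi_0$ compactly supported and vanishing at the nonzero lattice points. For every lattice point $o$,
$$A:=\sum_{p,q}\theta(p,q)\,\pi_p\,d\pi_q=d\sum_q\theta(o,q)\pi_q+\sum_{p,q}\Theta(o,p,q)\,\pi_p\,d\pi_q .$$
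Choosing $o$ near a given point shows that $\|dA\|\le C\delta$. Choosing $o=x$ shows that $|\theta_A(x,y)-\theta(x,y)|\le C\delta\langle x-y\rangle^2$. Thus $\|T_{\theta_A}-T_\theta\|\le C\delta$.

## 6. Proof of Theorem C

We first show that, for a suitable field, vectors as in Lemma 2(b) cannot exist with $\eta$ much smaller than $\Omega(\delta)$. Convex duality then produces the operator.

The first step is a quantitative form of the stretching argument of Burago and Kleiner [3]. A Hilbert-space version of their argument was used for a different purpose by Takáč [10].

### 6.1. A geometric obstruction

Fix $N\ge1$. Put $M=4N$, $L=M^{2N}$ and $Q=\{0,\dots,L\}^2$. For $1\le k\le N$ let
$$\Sigma_k=\{y\in\mathbb Z:\ (y\bmod M^{2k})<M^{2k-1}\}.$$
For $p\in\mathbb Z^2$, let $k$ be the least index with $p_2\in\Sigma_k$, and set
$$b(p)=(-1)^{\lfloor p_1/M^{2k-1}\rfloor}.$$
Set $b(p)=0$ if there is no such index. We regard $b(p)$ as the flux through the cell $p+[0,1]^2$. For a lattice square $R$, let $b(R)$ be the total flux through its cells.

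For a closed polygon $c=(c_n)$ in a complex Hilbert space, put $\mathcal A(c)=\sum_n\operatorname{Im}\langle c_n,c_{n+1}\rangle$. This quantity is translation invariant. Boundaries of squares are oriented counterclockwise.

**Lemma 5.** Let $u$ map $Q$ into a complex Hilbert space, with $\|u(p)-u(q)\|\le1$ whenever $|p-q|=1$. Let $\varepsilon>0$, and suppose that
$$|\mathcal A(u|_{\partial R})-\varepsilon\,b(R)|\le4\ell$$
for every $\ell$ and every lattice square $R\subset[0,L]^2$ of side $\ell$. Then $\varepsilon\le26/\sqrt N$.

*Proof.* **Step 1: choice of scale.** A *$k$-segment* is a horizontal segment of length $M^{2k}$ with endpoints in $M^{2k}\mathbb Z^2$. Its *slope* is the increment of $u$ from left to right divided by its length. Slopes have norm at most $1$. The *children* of a $k$-segment $I$ are the $(k-1)$-segments in the closed rectangle with base $I$ and height $M^{2k-1}$.

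Start with $I_N=[0,L]\times\{0\}$, and let $I_{k-1}$ be a child of $I_k$ whose slope has the largest norm. All the rectangles lie in $[0,L]^2$, because $\sum_kM^{2k-1}\le L$. The $N$ successive increments of the squared norm of the slope sum to at most $1$. So for some $k\ge1$, the slope $v$ of $I_k$ satisfies
$$\|w\|^2\le\|v\|^2+1/N$$
for the slope $w$ of every child of $I_k$.

Put $h=M^{2k-2}$ and $\ell=Mh$. The children of $I_k$ lie on $M+1$ horizontal lines, with $M^2$ children on each. On any one line the mean slope $\bar w$ satisfies $\|\bar w-v\|\le2\ell/M^{2k}=2/M$. Therefore, on each line,
$$\operatorname{mean}\|w-v\|^2=\operatorname{mean}\|w\|^2-\|v\|^2-2\operatorname{Re}\langle v,\bar w-v\rangle\le\frac1N+\frac4M=\frac2N.\tag{9}$$

**Step 2: the flux alternates.** Divide the rectangle above $I_k$ into squares $R_0,\dots,R_{M-1}$ of side $\ell$. All its rows of cells belong to $\Sigma_k$. Each $\Sigma_j$ with $j<k$ contains a fraction $1/M$ of these rows. Hence
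$$(-1)^ib(R_i)\ge(1-2N/M)\ell^2=\ell^2/2 .$$

Let $c^i$ be the polygon formed by the values of $u$ at the $4M$ points of $\partial R_i\cap h\mathbb Z^2$. Replacing a path $y_0,\dots,y_h$ with steps of norm at most $1$ by its chord changes $\mathcal A$ by
$$\Big|\sum_n\operatorname{Im}\langle y_n-y_0,y_{n+1}-y_n\rangle\Big|\le h^2/2 .$$
Thus $|\mathcal A(c^i)-\varepsilon b(R_i)|\le4\ell+2\ell h\le6\ell^2/M$. It follows that
$$\sum_{i\text{ even}}\big(\mathcal A(c^i)-\mathcal A(c^{i+1})\big)\ge\frac M2\Big(\varepsilon-\frac{12}M\Big)\ell^2.\tag{10}$$

**Step 3: adjacent polygons are almost translates.** For closed polygons $c,c'$ with midpoint polygon $s=(c+c')/2$,
$$\mathcal A(c')-\mathcal A(c)=\sum_n\operatorname{Im}\langle c'_n-c_n,\,s_{n+1}-s_{n-1}\rangle .$$
Apply this with $c=c^i$ and $c'=c^{i+1}-\ell v$. Then $\|s_{n+1}-s_{n-1}\|\le2h$. Also $c'_n-c_n=h\sum(w-v)$, where the sum runs over the $M$ children between the corresponding points of $\partial R_i$ and $\partial R_{i+1}$.

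Fix $n$ and let $i$ run over the even indices. These sets of children are disjoint and lie on one line. By (9), the norms $\|c'_n-c_n\|$ therefore sum to at most $hM^2\sqrt{2/N}$. Summing over the $4M$ values of $n$, we see that the left side of (10) is at most $8M\ell^2\sqrt{2/N}$. Hence
$$\varepsilon\le16\sqrt{2/N}+3/N\le26/\sqrt N.\qquad∎$$

### 6.2. A finite matrix for each small $\delta$

Let $N$ be maximal with $L=(4N)^{2N}\le\delta^{-1/3}$, and put $\eta=\delta\sqrt N/200$. For small $\delta$ we have $\eta\ge\delta$ and $\eta\ge c\,\Omega(\delta)$.

**The field.** Fix a real $\zeta\in C_c^\infty((0,1)^2)$ with integral $1$, and put
$$B=\sum_{p\in\{0,\dots,L-1\}^2}b(p)\,\zeta(\cdot-p),\qquad A=\frac{(-x_2,x_1)}{2\pi|x|^2}*B .$$
Then $dA=B\,dx_1\wedge dx_2$, and all derivatives of $B$ are bounded independently of $\delta$. Split the convolution kernel smoothly at distance $1$ from the origin. Put derivatives on $B$ in the near part and on the kernel in the far part. This gives
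$$\|A\|\le CL,\qquad\|DA\|\le C\log L,\qquad\|D^kA\|\le C_k\quad(k\ge2).\tag{11}$$
Let $\theta=\delta\theta_A$ and $\mathcal E=\{(p,q)\in Q^2:|p-q|\le1\}$. For small $\delta$, we have $\theta^2\le\delta$ on $\mathcal E$.

**Claim.** No positive semidefinite matrix $(\Gamma_{pq})_{p,q\in Q}$ satisfies $|\Gamma_{pq}-e^{i\theta(p,q)}|\le\eta$ on all of $\mathcal E$.

Otherwise write $\Gamma_{pq}=\langle e_p,e_q\rangle$. For neighbours $p,q$,
$$\|e_p-e_q\|^2\le4\eta+\theta(p,q)^2\le5\eta,\qquad|\operatorname{Im}\Gamma_{pq}-\theta(p,q)|\le2\eta .$$
By Stokes' theorem, $\theta$ sums to $\delta\,b(R)$ around $\partial R$. So $u(p)=e_p/\sqrt{5\eta}$ satisfies the hypotheses of Lemma 5 with $\varepsilon=\delta/(5\eta)=40/\sqrt N$. This contradiction proves the claim.

**Duality.** Consider the real vector space of Hermitian matrices supported on $\mathcal E$, with the maximum norm on entries. The restrictions to $\mathcal E$ of positive semidefinite matrices form a convex cone. By the claim, this cone misses the ball of radius $\eta$ about $e^{i\theta}|_{\mathcal E}$.

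By separation, there is a nonzero Hermitian $Z$ supported on $\mathcal E$ such that $\Gamma\mapsto\sum Z_{pq}\Gamma_{pq}$ is nonnegative on the cone and nonpositive on the ball. Testing on $\Gamma_{pq}=\bar f_pf_q$ gives $Z\ge0$. Taking the supremum over the ball gives
$$\sum_{p,q}Z_{pq}e^{i\theta(p,q)}\le-\eta\sum_{p,q}|Z_{pq}| .$$
Put $w_p=(\sum_q|Z_{pq}|)^{1/2}$ and $H_{pq}=Z_{pq}/(w_pw_q)$, with $0/0=0$. Then $w\ne0$, and
$$H\ge0,\qquad|H_{pq}|\le1,\qquad\langle w,H_\theta w\rangle\le-\eta\|w\|^2.\tag{12}$$

### 6.3. Assembling the examples

Carry out Section 6.2 for every small $\delta_j=2^{-j}$. Translate the resulting objects $Q_j,B_j,A_j,H_j,w_j$ by lattice vectors so that the boxes $Q_j$ are disjoint. Let $H=\bigoplus_jH_j$, extended by zero to $\ell^2(\mathbb Z^2)$. It is a nearest-neighbour operator with $0\le H\le5$.

**Part (2).** Let $A$ be a smooth potential of the field $\sum_jB_j$. On the square spanned by $Q_j$, it is gauge equivalent to $A_j$. So (12) gives $E_-(H_{\delta_j\theta_A})\le-c\,\Omega(\delta_j)$.

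**Part (1).** Choose a smooth $\chi\ge0$ supported in $|t|<1/10$, with $\chi(0)=1$. Define
$$a(x,\xi)=\sum_{p,q}H_{pq}\,\chi\Big(x-\frac{p+q}2\Big)e^{i(q-p)\cdot\xi},\qquad\Phi_j(x,\xi)=(x,\xi+\delta_jA_j(x)).$$
The symbol $a$ is real and belongs to $S^0_{0,0}$. By (11), for large $j$ the map $\Phi_j$ satisfies (H) with $\Lambda=2$ and $C_2\delta_j$ in place of $\delta$, where $C_2$ is independent of $j$.

Recall that $\operatorname{Op}(g(x)e^{iv\cdot\xi})f(x)=g(x+v/2)f(x+v)$. Write $x=p+t$ with $p\in\mathbb Z^2$ and $t\in[-\frac12,\frac12)^2$. Then $K$ is the direct integral over $t$ of the matrices $\chi(t)H$, so $K\ge0$. Likewise, $K_{\Phi_j}$ is the direct integral of the matrices
$$\chi(t)\,H_{pq}\exp\Big(i\delta_j(q-p)\cdot A_j\big(t+\tfrac{p+q}2\big)\Big).$$
At $t=0$ the phase differs from $\delta_j\theta_{A_j}(p,q)$ by $O(\delta_j)$, by the midpoint rule and (11). The quadratic form of this matrix on the finitely supported vector $w_j$ is continuous in $t$. So (12) gives, for large $j$,
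$$E_-(K_{\Phi_j})\le-c\,\Omega(\delta_j)+C\delta_j\le-\tfrac c2\,\Omega(\delta_j).$$
Given any small $\delta$, choose $j$ with $C_2\delta_j\le\delta<2C_2\delta_j$. Then $\Phi_j$ satisfies (H), and $\Omega(\delta_j)$ is comparable to $\Omega(\delta)$. ∎
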